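\documentclass[aps,onecolumn,amsmath,amsfonts,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\tr{\mathop{\rm tr}}
\def\diag{\mathop{\rm diag}}
\def\La{\Lambda}
\def\va{{\bf a}}
\def\vb{{\bf b}}
\def\vm{{\bf m}}
\def\vn{{\bf n}}
\def\cB{{\cal B}}
\def\cH{{\cal H}}

\begin{document}
\title{\Large Instability of all periodic excitations in the reduced
Maxwell-Duffing model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every non-constant periodic travelling wave of the reduced Maxwell-Duffing
equations is proved to be unstable, whatever its amplitude, velocity and
background field, and for either sign of the anharmonicity. The instability
occurs at arbitrarily short wavelengths, where its rate can be smaller than
any power of the wavelength. The sinusoidal waves are nevertheless
modulationally stable: their modulation speeds are given by an explicit
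cubic with three real roots.
\end{abstract}
\maketitle

\noindent A medium far from resonance is commonly represented by oscillators
with a cubic restoring force. For light travelling in one direction this
gives the reduced Maxwell-Duffing (RMD) model. Kazantseva, Maimistov and
Caputo \cite{KMC} obtained its solitary pulses and found them robust in
simulations. Roy, Raju and Panigrahi \cite{RRP} obtained sinusoidal waves of
one fixed frequency on a polarizing background, together with some cnoidal
waves, but did not decide whether these survive a perturbation. A conference
abstract \cite{DAMOP} mentions a stability study without stating its outcome,
and we know of no proof in either direction.

More is known for related models. For regularized long-wave equations,
Bronski, Hur and Wester \cite{BHW} showed that a periodic wave is unstable to
short waves when an associated Hill equation lies in a gap. Their criterion
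gives no verdict when it lies in a band. Hoefer and Vainchtein \cite{HV}
studied the cubic regularized Boussinesq equation, whose profiles are the
same as ours. They examined its modulation equations numerically and in
limiting cases, and observed short-wave instabilities numerically. For water
waves, infinitely many instability bands were established at small amplitude
in \cite{BCMV}. Instability at arbitrary amplitude, outside an exceptional
set of parameters, was proved very recently in \cite{RS}.

Here the question is settled for the RMD model, with no smallness assumption
and no exceptional parameters. The main difficulty is the band case, in which
the resonances responsible for the instability are weaker than every order of
the short-wave expansion. We do not compute them. We show that their absence
would be incompatible with logarithmic terms at the complex poles of the
wave. The failure of the Painlev\'e property for this model is noted in
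\cite{KMC}, and the idea of drawing analytic consequences from closed gaps
goes back to Hochstadt's work on Hill's equation \cite{Hoch}.

We first recall the model and its periodic waves, and then state the results.
Part I proves the instability, Part II treats the growth rates, and Part III
the long-wave perturbations of the sinusoidal waves.

\medskip
\emph{The model and its periodic waves:}

In the scaled variables of \cite{KMC,RRP}, the field $\tilde e$ and the
electron displacement $q$ obey
\be\label{rmd}
\tilde e_\tau=-q_x,\qquad q_{xx}+q+2\mu q^3=\tilde e,\qquad \mu\neq0 .
\ee
Here $\tau$ is the distance and $x=t-\gamma\tau$, where $t$ is the time in
units of $1/\omega_0$ and $\gamma=2\omega_0^2/\omega_p^2>0$. The oscillator
and plasma frequencies are $\omega_0$ and $\omega_p$. Solutions depending on
$x$ alone or on $\tau$ alone are constant. Every other travelling wave
depends on
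\be
\eta=x-\tau/\alpha=t-\Gamma\tau/\alpha,\qquad \alpha\ne0,\qquad
\Gamma=1+\alpha\gamma\neq1 ,
\ee
and satisfies, with constants $C$ and $h$,
\be\label{prof}
\tilde e=\alpha q+C,\qquad q'^2=Q(q)=2h+2Cq+(\alpha-1)q^2-\mu q^4 .
\ee
A non-constant solution of period $T$ oscillates between two simple roots of
$Q$. We put $\eta=0$ at a turning point, so that $q$ is even. There are two
possibilities.

i) The other two roots are distinct. Then $q$ is an elliptic function, or
\emph{cnoidal} wave. Its period lattice is invariant under conjugation, so it
also has an imaginary period $iT'$.

ii) The other two roots coincide. This requires $\mu>0$. The four roots sum
to zero, so up to the sign of $q$ the function $y=\sqrt\mu\,q+r$ obeys
$y'^2=y^2[\rho^2-(y-2r)^2]$ for some $0<\rho<2r$. Then $1/y$ is a harmonic
oscillation, and we obtain the \emph{sinusoidal} waves
\be\label{sin}
\sqrt\mu\,q=y-r,\qquad
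y=\frac{\omega}{\beta-\sqrt{\beta^2-1}\,\cos\omega\eta},\qquad
\alpha=1+\omega^2\Big(\frac32\beta^2-1\Big),
\ee
where $\omega^2=4r^2-\rho^2$, $\beta=2r/\omega$ and $C=r\rho^2/\sqrt\mu$.
Any $\omega>0$ and $\beta>1$ can occur. The waves of \cite{RRP} are those
with $\omega=1$. These profiles are known from other equations
\cite{CP,HV}, and no novelty is claimed for them.

In both cases $q$ is meromorphic. Its poles lie on finitely many vertical
lines per period, and it is bounded on closed horizontal or vertical strips
that contain no pole. At a pole $\eta_0$, Eq.~(\ref{prof}) gives
\be\label{pole}
U\equiv1+6\mu q^2=-\frac{6}{(\eta-\eta_0)^2}+O(1).
\ee

\medskip
\emph{\textbf{Linearized problem and the results:}}

A perturbation $(\delta q,\delta\tilde e)=e^{\La\tau/\alpha}(v(\eta),u(\eta))$
solves the linearized equations when $Y=(v,p,u)^T$ obeys
\be\label{lin}
v'=p,\qquad p'=u-Uv,\qquad u'=\La u+\alpha p .
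\ee
With $w=u-\alpha v$ this reads
\be\label{linw}
v''+(U-\alpha)v=w,\qquad w'=\La(w+\alpha v).
\ee
Let $M(\La)$ be the monodromy matrix over a period $T$. It is entire in
$\La$, and $\det M=e^{\La T}$. We call its eigenvalues $\zeta=e^{\nu T}$
multipliers, and the $\nu$ exponents. A Floquet solution gives a perturbation
of size $\exp[t\Re\nu+\tau\Re(\La-\Gamma\nu)/\alpha]$. It is bounded in space
and grows in time, at the rate $\Re\nu$, exactly when
\be\label{grow}
\Re\nu>0,\qquad \Re\La=\Gamma\Re\nu .
\ee
We call this a \emph{growing mode}. Large $|\Im\La|$ corresponds to short
wavelengths. Let $M_0$ be the monodromy matrix of the Hill equation
$v''+Uv=0$, and let $\pm\chi$, with $\chi\ge0$, be the real parts of its
exponents.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $\mu\ne0$ and $\gamma>0$. Every non-constant
periodic travelling wave of Eq.~(\ref{rmd}) has growing modes with
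arbitrarily large $\Im\La$.}

\medskip\noindent
\textbf{Theorem 2.} \emph{If $|\tr M_0|>2$, there is a growing mode for every
large value of $\Im\La$, with a rate tending to $\chi$. If $|\tr M_0|<2$, the
rates of all growing modes are $O(|\La|^{-N})$ as $\La\to\infty$, for every
$N$. Every non-constant periodic wave of finite velocity ($\Gamma\ne0$) is
nonlinearly unstable to perturbations in $H^1(\mathbb R)$.}

\medskip\noindent
\textbf{Theorem 3.} \emph{For the wave (\ref{sin}) put
$\kappa=\omega^2/\alpha$. Near $\La=0$ the exponents are
$\nu_j=\sigma_j\La+O(\La^2)$, where $\sigma_j=(X_j-\frac12)/\kappa$ and the
$X_j$ are the roots of}
\be\label{cubic}
P(X)=X^3-\Big(\frac32+\kappa\Big)X^2
-\frac34\kappa\beta(\beta^2-1)(10X-3)
+\frac32\kappa^2(\beta-1)(5\beta^2-1).
\ee
\emph{They are real, with $X_1<0<X_2<\frac32+\kappa<X_3$. There is no growing
mode with small $|\La|$, except possibly when $\Gamma\sigma_2=1$. This
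exception does not occur for $\omega\le1$.}

\medskip
The proofs use a symmetry of Eq.~(\ref{lin}). If $Y$ and $\tilde Y$ are
solutions for $\La$ and $-\La$, differentiation shows that
$w\tilde w-\alpha\La(v\tilde p-p\tilde v)$ is constant. Three facts follow.

(S1) The multipliers at $-\La$ are $1/\zeta$, and those at $-\bar\La$ are
$1/\bar\zeta$.

(S2) For $\La=is\ne0$, we may take $\tilde Y=\bar Y$. Hence $M$ preserves the
Hermitian form $\cH=|w|^2-2\alpha s\Im(\bar vp)$, of signature $(2,1)$.

(S3) Since $U$ is even, $(v,-p,u)(-\eta)$ is a solution for $-\La$. So the
form $\cB(Y_1,Y_2)=w_1w_2+\alpha\La(v_1p_2+p_1v_2)$ makes
$\cB(Y_1(\eta),Y_2(-\eta))$ constant for any two solutions at $\La$. Thus
$M$, based at $\eta=0$, is symmetric with respect to $\cB$.

We also use a classical uniqueness theorem \cite{Koosis}. If $F\not\equiv0$
is bounded and analytic in a half-plane and continuous up to its edge, then
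$\int\log|F|\,d\xi/(1+\xi^2)>-\infty$ along the edge. Dividing by a power of
the variable, we get:

(U) If such a function is only polynomially bounded, and decays exponentially
along one half of the edge, then it vanishes identically.

\medskip
\emph{I. General periodic wave:}

Steps i)--iv) describe $M$ for large $\La$. Steps v)--vii) assume that
Theorem 1 fails and derive a contradiction. The letters $K,K_0,c$ denote
positive constants. The radius $R$ is large, and is increased when necessary.

\smallskip
i) \emph{Fast and slow solutions.} We separate these in the usual way
\cite{Wasow}. Put $Z=(v,p)^T$, $\va=(0,\alpha)$, $\vb=(0,1)^T$ and
$H=\left(\begin{smallmatrix}0&1\\-U&0\end{smallmatrix}\right)$. Then
$Z'=HZ+\vb u$ and $u'=\La u+\va Z$. Let a row $\vm$ and a column $\vn$ solve
\begin{align}
\vm'&=\La\vm+\Phi(\vm),\qquad \Phi(\vm)=\va-\vm H-(\vm\vb)\vm,\label{ric}\\
\vn'&=-\La\vn+(H+\vb\vm+\vm\vb)\vn+\vb .\label{ricn}
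\end{align}
The variables $g=u-\vm Z$ and $\tilde Z=Z-\vn g$ then decouple:
\be\label{dec}
g'=(\La-\vm\vb)g,\qquad \tilde Z'=(H+\vb\vm)\tilde Z .
\ee

Approximate solutions come from the iteration
\be\label{iter}
\vm_0=0,\qquad \vm_{j+1}=\La^{-1}[\vm_j'-\Phi(\vm_j)].
\ee
The row $\vm_N=-\va/\La+\cdots$ is periodic in $\eta$ and polynomial in
$1/\La$. It leaves the residual $\La(\vm_{N+1}-\vm_N)=O(\La^{-N})$ in
Eq.~(\ref{ric}). Equation (\ref{ricn}) is treated in the same way. Let $M_N$
be the monodromy matrix of $H+\vb\vm_N$, which is analytic at $\La=\infty$
with value $M_0$. Put $\tilde\zeta_f=\exp\int_0^T(\La-\vm_N\vb)\,d\eta$. When
$\Re\La$ is bounded, the propagators of Eq.~(\ref{lin}) over $[0,T]$ are
bounded. Duhamel's formula then gives
\be\label{block}
M=G\,[\diag(M_N,\tilde\zeta_f)+O(\La^{-N})]\,G^{-1},\qquad G=I+O(1/\La),
\ee
uniformly in the real base point of $M$.

Exact solutions exist in half-planes. Take $d\in\{\pm1,\pm i\}$ and a closed
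strip of the $\eta$ plane that is parallel to $d$ and free of poles. For
$\Re(d\La)\ge\xi_0$, with $\xi_0>\chi+1$ large, the right side of
\be\label{int}
\vm(\eta)=-d\int_0^\infty e^{-\La d\theta}\,\Phi(\vm)(\eta+d\theta)\,d\theta
\ee
is a contraction on the unit ball of bounded analytic functions on the strip.
Its fixed point $\vm^d$ solves Eq.~(\ref{ric}), is analytic in $\La$, and
inherits the periods of $U$ along $d$. On any line parallel to $d$ on which
$|\vm_N|\le1$, it differs from $\vm_N$ by at most $K$ times the supremum of
the residual. In particular $\vm^d=O(1/\La)$. The same argument, with $-d$
for $d$, solves Eq.~(\ref{ricn}).

Taking $d=\pm1$, we see that for $|\Re\La|\ge\xi_0$ a matrix $I+O(1/\La)$
splits $M$ exactly. One block is the fast multiplier $e^{\La T+O(1/\La)}$.
The other is a slow block $M_s=M_N+O(\La^{-N})$.

\smallskip
ii) \emph{The slow multipliers separate at a finite order.} Put
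$S=(\tr M_s)^2/\det M_s-4$, and define $S_N$ from $M_N$ in the same way. Then
$S=S_N+O(\La^{-N})$. We claim that for some integer $k\ge0$
\be\label{sep}
S\sim s_0\La^{-2k},\qquad s_0\ne0 .
\ee
By (S1), $S$ is even in $\La$. So it suffices to exclude that $S=O(\La^{-N})$
for all $N$. Suppose that this happens.

We truncate the iteration optimally, as in \cite{Neish}. Let $U$ be regular
for $|\Im\eta|\le h_0$, and let $d_j$ be the supremum of $|\vm_{j+1}-\vm_j|$
on $|\Im\eta|\le h_0(1-j/N)$. Then $d_0=|\alpha/\La|$. As long as the
iterates stay in the unit ball, Cauchy's estimate gives
\[
d_j\le|\La|^{-1}(N/h_0+K)\,d_{j-1}\le\tfrac12d_{j-1}
\qquad\text{for }|\La|\ge K_0N .
\]
For $K_0$ large, induction shows that $|\vm_N|\le1$ on the real line, with
residual at most $|\alpha|2^{-N}$. Hence, for $|\La|\ge K_0N$, we have
$|S_N|\le K$, and also $|S-S_N|\le K2^{-N}$ if $\Re\La\ge\xi_0$. Here $K$
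does not depend on $N$.

By our supposition $S_N$ vanishes to order $N$ at infinity. Schwarz's lemma
gives $|S_N|\le K2^{-N}$ for $|\La|\ge2K_0N$. Choosing
$N=\lfloor|\La|/2K_0\rfloor$, we find $|S|\le Ke^{-c|\La|}$ for
$\Re\La\ge\xi_0$. By (U), $S\equiv0$.

The characteristic polynomial of $M$ therefore has a double root for all
$\La$, and this root is not identically triple. It is a rational function of
the coefficients and is locally bounded, so it is entire. It is bounded,
because it is a slow multiplier for $|\Re\La|\ge\xi_0$ and $M$ is bounded in
the remaining strip. So it is constant. But its square is
$\det M_s=\exp[-\alpha T/\La+O(\La^{-2})]$, which is not constant. This
proves Eq.~(\ref{sep}).

\smallskip
iii) \emph{Resonance discs.} Fix $N\ge3k+2$. By Eq.~(\ref{sep}), the
eigenvalues $\tilde\zeta_\pm$ of $M_N$ are analytic at infinity and differ by
an amount of exact order $|\La|^{-k}$. So $M_N$ is diagonalized by a matrix
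of condition number $O(\La^k)$. In that basis the error in Eq.~(\ref{block})
is $O(\La^{k-N})$.

The large zeros $\La_c$ of $\tilde\zeta_f-\tilde\zeta_\pm$ are simple, lie in
$|\Re\La|<\xi_0$, and have spacing close to $2\pi i/T$. Surround each by a
disc of radius $|\La_c|^{-k-1}$, said to be of \emph{type} $\pm$. These discs
are disjoint. Let $\Omega$ be the connected region obtained by removing them
from $|\La|>R$.

In $\Omega$ the three approximate multipliers are at least $c|\La|^{-k-1}$
apart. So $M$ has three simple, single-valued multipliers
$\zeta_f,\zeta_+,\zeta_-$ there. In the strip, the spectral projections
differ from those of the diagonal part by $O(\La^{2k+1-N})$ in the
diagonalizing basis, hence by $O(\La^{3k+1-N})$ in the original one. Together
with the exact splitting outside the strip, this gives
\be\label{proj}
\Pi_f=\diag(0,0,1)+O(1/\La),\qquad \Pi_\pm=O(\La^k)\qquad\text{in }\Omega .
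\ee

In a disc of type $\pm$, the multiplier $\zeta_\mp$ stays simple and
analytic, and $\Delta=(\zeta_f-\zeta_\pm)^2$ extends analytically. By
Rouch\'e's theorem $\Delta$ has two zeros in the disc, both within
$O(\La^{k-N})$ of the centre. We call the disc \emph{unbranched} if they
coincide. Otherwise a circuit around one of them interchanges $\zeta_f$ and
$\zeta_\pm$.

\smallskip
iv) \emph{In an unbranched disc all three projections are analytic.} A change
of base point conjugates $M$ by an entire matrix, so we may work at $\eta=0$.
The multipliers are analytic in the disc, and $\zeta_f-\zeta_\pm$ has one
simple zero. Therefore
\[
\Pi_f=\frac{(M-\zeta_+)(M-\zeta_-)}{(\zeta_f-\zeta_+)(\zeta_f-\zeta_-)}
\]
has at most one pole, which is simple.

Put ${\bf e}=(0,0,1)^T$. Clearing the zeros and poles of $\Pi_f{\bf e}$ gives
an analytic, nowhere vanishing eigenvector $V$. By (S3),
$\Pi_f=V\cB(V,\cdot)/\cB(V,V)$. So $\cB(V,V)$ has at most one zero, counted
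with multiplicity. On the boundary circle, Eq.~(\ref{proj}) gives
\[
w(V)^2/\cB(V,V)=w(\Pi_f{\bf e})=1+O(1/\La).
\]
By the argument principle the number of zeros of $\cB(V,V)$ is even, hence
zero. Thus $\Pi_f$ is analytic, and so is $\Pi_\pm=I-\Pi_f-\Pi_\mp$.

\smallskip
v) \emph{Suppose from now on that no growing mode has $\Im\La>R$. Then, for
one of the two types, all discs in the upper half-plane are unbranched.}

Let $\chi_1\ge\chi_2\ge\chi_3$ be the real parts of the exponents. They are
continuous in $\La$, and their sum is $\Re\La$. We first show that the
multipliers are unimodular on the imaginary axis in $\Omega$, for
$\Im\La>R$.

Let $\alpha>0$, so that $\Gamma>1$. In the quadrant $\Re\La>0$, $\Im\La>R$,
no $\chi_j$ equals $\Re\La/\Gamma$. The inequalities
\[
\chi_1>\Re\La/\Gamma>\chi_2
\]
hold for large $\Re\La$, and therefore in the whole quadrant. The largest
multiplier is thus simple there, and by continuation it equals $\zeta_f$.
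Consequently no $\Delta$ vanishes in the quadrant, and
$|\zeta_\pm|\le1\le|\zeta_f|$ on the axis. By (S1), no $\Delta$ vanishes in
the mirror quadrant either, and there $\zeta_f$ is the smallest multiplier.
This gives the reverse inequalities on the axis. So the multipliers are
unimodular, and all zeros of $\Delta$ with $\Im\La>R$ lie on the axis.

Let $\alpha<0$, so that $\Gamma<1$. The function
$\chi_1(\Gamma\xi+is)-\xi$ is negative for large $\xi>0$. If it were positive
at $\xi=0$, it would have a positive zero, which is a growing mode. Hence all
multipliers are unimodular at every point $is$ with $s>R$, inside the discs
as well.

We now use the Krein signature, as in \cite{MS}. By (S2), the eigenvector of
a simple unimodular multiplier is $\cH$-orthogonal to the complementary
invariant plane. So $\cH$ does not vanish on it, and the multiplier has a
sign, which is locally constant along the axis. In $\Omega$ two signs are
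positive and one is negative, and by Eq.~(\ref{proj}) that of $\zeta_f$ is
positive. Across a disc of type $\pm$, the multiplier $\zeta_\mp$ stays
simple and, by analyticity, unimodular. It therefore keeps its sign. Hence
both slow multipliers have constant signs on the part of the ray $s>R$ in
$\Omega$. We name them so that $\zeta_+$ is positive and $\zeta_-$ negative.

For $\alpha>0$, take a disc of type $+$. On the axis, the two resonating
multipliers belong to the $\cH$-orthogonal complement of a negative
eigenvector. There $\cH$ is positive definite, so both are unimodular and
$\Delta/(\zeta_f\zeta_+)\le0$. Thus $\Delta$ has no simple zero on the axis.
It has no zero off the axis, so the disc is unbranched.

For $\alpha<0$, take a disc of type $-$. Again $\Delta/(\zeta_f\zeta_-)\le0$
on the axis, which excludes simple zeros there. The function
$\log|\tilde\zeta_f/\tilde\zeta_-|$ vanishes at the centre, is $O(\La^{k-N})$
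on the axis, and has derivative $T+o(1)$ in $\Re\La$. So the centre is within
$O(\La^{k-N})$ of the axis. By (S1), two distinct zeros would then be mirror
images, and the axis would pass between them. Continuation along the axis
through the disc would carry $\zeta_f$ into $\zeta_-$. This is impossible,
since along that path the multipliers are simple and keep their signs. The
disc is again unbranched.

We write $*$ for the type found, namely $+$ if $\alpha>0$ and $-$ if
$\alpha<0$.

\smallskip
vi) \emph{The discs of type $*$ in the lower half-plane are unbranched too.}
By iii), iv) and the maximum principle, $\Pi_*$ is analytic and $O(\La^k)$
for $\Im\La\ge R$. Choose $0<\eta_1<\eta_2<T$ so that the vertical strip
$\eta_1\le\Re\eta\le\eta_2$ has no pole. On this strip put
\[
f=(-\vm^{-i},1),\qquad \Im\La\ge\xi_0 .
\]
Let $Y$ be the solution with $Y(\eta_1)=\Pi_*Y_0$, where $Y_0$ is any
constant vector and $\eta_1$ is the base point. Then $Y=O(\La^k)$ on
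$[0,T]$. Indeed, the propagators are bounded for $|\Re\La|\le\xi_0$, and
elsewhere $Y$ lies in the slow plane $u=\vm^{\pm1}Z$. By Eq.~(\ref{dec}), the
scalar $g=fY$ satisfies
\[
g(\eta_1)=g(\eta_2)\exp\Big[-\int_{\eta_1}^{\eta_2}
(\La-\vm^{-i}\vb)\,d\eta\Big].
\]
So $g(\eta_1)$ is analytic and polynomially bounded for $\Im\La\ge R$, and it
decays exponentially as $\Re\La\to+\infty$ along the edge. By (U),
\be\label{key}
f\,\Pi_*=0\qquad\text{at }\eta=\eta_1 .
\ee
We next continue $f(\eta_1)$, through a passage in $\Omega$, to a meromorphic
function on $\Im\La<-R$.

For a cnoidal wave, let $M^v$ be the monodromy matrix from $\eta_1$ to
$\eta_1+iT'$. The rows $(-\vm^{\mp i},1)$, defined for
$\pm\Im\La\ge\xi_0$, are left eigenvectors of $M^v$ with eigenvalue
$e^{i\La T'+O(1/\La)}$. For bounded $\Im\La$, the argument leading to
Eq.~(\ref{block}) gives $M^v=\diag(M_0^v,e^{i\La T'})+O(1/\La)$ with a
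constant matrix $M_0^v$. Fix a large value of $\Re\La$ such that the ray of
argument $T'\Re\La$ misses the two eigenvalues of $M_0^v$. Along the
corresponding vertical segment, the eigenvalue near $e^{i\La T'}$ is simple.
Its left eigenvector, with last entry $1$, continues $f$ analytically into
$(-\vm^{i},1)$.

For a sinusoidal wave, write Eq.~(\ref{lin}) as $Y'=AY$. The matrix
$A=\sum_{j\ge0}A_j\varpi^j$ is analytic in $\varpi=e^{-i\omega\eta}$ near
$\varpi=0$. For $|\La|>R$, $A_0$ has two bounded eigenvalues and a simple
eigenvalue $\nu_0=\La+O(1/\La)$, with an analytic left eigenvector $f_0$. The
adjoint equation $\phi'=-\phi A$ has the Frobenius solution
\[
\phi=e^{-\nu_0\eta}\sum_{j\ge0}f_j\varpi^j,\qquad
f_j(A_0-\nu_0-ij\omega)=-\sum_{l<j}f_lA_{j-l}\quad(j\ge1).
\]
The recursion is singular only at isolated points of the lower half-plane, so
$\phi$ is meromorphic in $|\La|>R$. We continue it up the strip to $\eta_1$.
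For $\Im\La>R$ it decays down the strip at the rate $\Im\nu_0$. Solutions in
the plane $fY=0$ grow there at a rate bounded independently of $\La$. The
constant $\phi Y$ therefore vanishes on that plane. Hence $f=\phi/\phi_3$,
which is the required continuation.

Equation (\ref{key}) now holds on the part of $\Omega$ in the lower
half-plane. If a disc of type $*$ there were branched, a circuit around one
zero of $\Delta$ would turn Eq.~(\ref{key}) into $f\Pi_f=0$. This identity
would continue back to the upper half-plane, where $f\Pi_f\to(0,0,1)$ by
Eq.~(\ref{proj}). So all discs of type $*$ are unbranched.

\smallskip
vii) \emph{The contradiction.} The projection $\Pi_*$ is now analytic and
$O(\La^k)$ in all of $|\La|>R$. For a suitable $Y_0$, the solution $Y$ of vi)
is not identically zero and has a Laurent expansion
\be\label{laur}
Y(\eta,\La)=\sum_{n\le k}Y_n(\eta)\La^n,\qquad |\La|>R,\quad 0\le\eta\le T .
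\ee
Continue $Y$ in $\eta$ along any path avoiding the poles. It remains analytic
in $|\La|>R$, and its Laurent coefficients are analytic in $\eta$. Those with
$n>k$ vanish on an interval, so Eq.~(\ref{laur}) holds on every branch.

Move the origin of $\eta$ to a pole. By Eqs.~(\ref{pole}) and (\ref{linw}),
this is a regular singular point of
\[
v'''-\La v''+(U-\alpha)v'+(U'-\La U)v=0,
\]
with indices $-2$, $2$ and $3$. The indices are integers, so continuation
${\cal N}$ around the pole satisfies $({\cal N}-1)^3=0$. Replace $Y$ by the
last of $Y$, $({\cal N}-1)Y$, $({\cal N}-1)^2Y$ that is not identically zero.
This solution still has the form (\ref{laur}). It is single-valued, hence
meromorphic, at the pole. For each $\La$ at which it is nonzero,
Eq.~(\ref{linw}) restricts its index as follows.

If $v=\eta^{-2}+v_{-1}\eta^{-1}+\cdots$, the second equation gives
$w=-\alpha\La/\eta+O(1)$. The $\eta^{-3}$ term of the first then gives
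$v_{-1}=0$. So $w'$ has the residue $-\alpha\La^2\ne0$, which is impossible.

If $v=\eta^2+\cdots$, the first equation gives $w=-4+O(\eta^2)$. The second
gives $w'(0)=-4\La$, which is again impossible.

Hence $v=O(\eta^3)$. The first equation gives $w=O(\eta^2)$, and the second
improves this to $w=O(\eta^4)$. Every coefficient in Eq.~(\ref{laur})
inherits these orders of vanishing.

Let $(\hat v,\hat p,\hat u)$ be the highest nonzero coefficient in
Eq.~(\ref{laur}). The last of Eqs.~(\ref{lin}) forces $\hat u=0$. So $\hat v$
is a nonzero solution of $\hat v''+U\hat v=0$, and
$\hat v=-\hat w/\alpha=O(\eta^4)$. But the indices of this equation are $-2$
and $3$. This contradiction proves Theorem 1.

\medskip
\emph{II. Growth rates:}

i) Let $|\tr M_0|>2$, so that $\chi>0$. This is the analogue of the gap case
of \cite{BHW}. Put $\La=\Gamma\xi+is$ with $\xi$ near $\chi$. As
$s\to\infty$, Eq.~(\ref{block}) shows that the real parts of the exponents
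tend uniformly to $\Gamma\xi$, $\chi$ and $-\chi$. Since $\Gamma\ne1$, the
one near $\chi$ is isolated and continuous in $\xi$. By the intermediate
value theorem it equals $\xi$ at some $\xi=\chi+o(1)$, which gives
Eq.~(\ref{grow}).

ii) Let $|\tr M_0|<2$, so that $k=0$. Growing modes have bounded $\Re\La$,
because $\Re\nu$ is either $O(1)$ or $\Re\La+O(1)$, and $\Gamma\neq1$. For
any $N$ write $\tilde\zeta_j=e^{\tilde\nu_jT}$, with $\tilde\nu_\pm$ and
$\tilde\nu_f-\La$ analytic at infinity. The multipliers are within
$O(\La^{-N})$ of the $\tilde\zeta_j$.

At points $is$ that keep a fixed distance from the discs, the multipliers are
well separated and close to the unit circle. By (S1) they are unimodular. So
$\Re\tilde\nu_j(is)=O(s^{-N})$ along a sequence. This function is a
convergent series in $1/s$, so the bound holds for all large $|s|$. It
follows that every exponent satisfies
\[
\Re\nu=[\vartheta+O(\La^{-2})]\Re\La+O(\La^{-N}),\qquad
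\vartheta=0\text{ or }1 .
\]
With $\Re\La=\Gamma\Re\nu$ and $\Gamma\ne1$, this gives $\Re\nu=O(\La^{-N})$.

This case contains the waves of \cite{RRP} with $\alpha$ slightly above
$3/2$. For them $U$ is close to $5/2$, and $\tr M_0$ is close to
$2\cos(2\pi\sqrt{5/2})$.

iii) We use a theorem of Shatah and Strauss \cite{SS}. Let $L$ generate a
strongly continuous semigroup on a Banach space and have spectrum with
positive real part. Let $F$ be continuous, with $\|F(W)\|\le K\|W\|^2$ near
$0$. Then the zero solution of $W_t=LW+F(W)$ is Lyapunov unstable.

For $\Gamma\ne0$ use the coordinates $(t,\eta)$, and take
$W=(\delta q,\delta q_t,\delta\tilde e)\in H^1(\mathbb R)^3$, where $q_t$ is
the derivative at fixed $\tau$. Then $L$ is a diagonal transport operator
with constant speeds plus a bounded operator, and
$F=(0,-6\mu q\,\delta q^2-2\mu\,\delta q^3,0)$. A growing mode is
$e^{\La t/\Gamma}$ times a bounded function of $\eta$ with periodic modulus.
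Cutting it off on longer and longer intervals shows that $\La/\Gamma$ lies in
the spectrum of $L$. Its real part is $\Re\nu>0$. This completes the proof of
Theorem 2.

\medskip
\emph{III. Sinusoidal waves:}

i) We expand $M$ at $\La=0$ using variations of the wave, as is done for
KdV-type equations in \cite{BJ}. Scale $q$ so that $\mu=1$. Add
$x_0+x_1y+\frac12x_2y^2$ to $Q/2$, with $y=q+r$ and $r$ fixed. Let $\delta$
denote the resulting first variation of the even periodic solution, of its
period, and of $I_n=\int_0^Ty^nd\eta$. Then
\[
\delta q''+(U-\alpha)\delta q=x_1+x_2y,\qquad
q'\delta q'-q''\delta q=x_0+x_1y+\tfrac12x_2y^2 .
\]
The pair
\[
v=\frac{x_2}{\alpha\La}\,q'+\delta q,\qquad w=x_1+x_2y
\]
solves the first of Eqs.~(\ref{linw}) exactly, and the second up to $O(\La)$.
The true solution with the same initial values differs from it by an analytic
$O(\La)$ term.

Put $\ell=q'p-q''v-yw$. For any solution, $w'=\La u$ and $\ell'=-\La yu$. At
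the turning points $\eta=0$ and $\eta=T$, the quantities $(p,w,\ell)$ are
coordinates for $Y$. With $y_0=y(0)$, their initial values are
\[
p=\frac{x_2q''(0)}{\alpha\La},\qquad w=x_1+x_2y_0,\qquad
\ell=x_0-\tfrac12x_2y_0^2 .
\]
Their increments over one period are, respectively,
\begin{gather*}
-q''(0)\,\delta T+O(\La),\\
\La\,[\alpha(\delta I_1-y_0\delta T)+x_1T+x_2I_1+O(\La)],\\
-\La\,[\tfrac12\alpha(\delta I_2-y_0^2\delta T)+x_1I_1+x_2I_2+O(\La)].
\end{gather*}
In the coordinates $(x_0,x_1,x_2)$, the matrix $(M-I)/\La$ is therefore
analytic at $\La=0$. Its value there is the map
\be\label{map}
{\cal L}(x_0,x_1,x_2)=\big(-\tfrac12\alpha\,\delta I_2-x_1I_1-x_2I_2,\;\;
\alpha\,\delta I_1+x_1T+x_2I_1,\;\;-\alpha\,\delta T\big).
\ee

ii) We have $I_n=\oint y^nQ^{-1/2}dy$ on a contour around the two turning
points, with $Q=y^2[\rho^2-(y-2r)^2]$. Hence
\[
\delta I_n=x_0J_n+x_1J_{n+1}+\tfrac12x_2J_{n+2},\qquad
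J_n=-\oint y^nQ^{-3/2}dy=2\,\frac{\partial I_{n-2}}{\partial(\rho^2)}\Big|_r .
\]
The integrals $I_n=\int_0^{2\pi}(2r+\rho\cos\varphi)^{n-1}d\varphi$ are
elementary:
\[
I_2=4\pi r,\quad I_1=2\pi,\quad I_0=T=\frac{2\pi}\omega,\quad
I_{-1}=\frac{4\pi r}{\omega^3},\quad
I_{-2}=\frac{\pi(12r^2-\omega^2)}{\omega^5}.
\]
Using $\omega^2=4r^2-\rho^2$, we obtain
\[
J_4=J_3=0,\quad J_2=\frac T{\omega^2},\quad J_1=\frac{3\beta T}{\omega^3},
\quad J_0=\frac{3(5\beta^2-1)T}{2\omega^4}.
\]
In the coordinates $(x_0/\omega^2,x_1/\omega,x_2)$, Eq.~(\ref{map}) becomes
\be
\frac\kappa T{\cal L}+\frac12I=
\begin{pmatrix}
0&-\kappa&-\kappa\beta\\
3\beta&\frac32+\kappa&\kappa\\
-\frac32(5\beta^2-1)&-3\beta&0
\end{pmatrix}.
\ee
The characteristic polynomial of this matrix is $P$. Since $\beta>1$ and
$\kappa>0$,
\begin{align*}
P(0)&=\tfrac94\kappa\beta(\beta^2-1)
+\tfrac32\kappa^2(\beta-1)(5\beta^2-1)>0,\\
P(\tfrac32+\kappa)&=-9\kappa\beta(\beta^2-1)
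-\tfrac32\kappa^2(\beta-1)(5\beta+1)<0 .
\end{align*}
So the roots are real and ordered as stated. The eigenvalues $T\sigma_j$ of
${\cal L}$ are simple, and the exponents $\nu_j=\sigma_j\La+O(\La^2)$ are
analytic.

iii) The slopes $\sigma_j$ are real and distinct, so (S1) makes each $\nu_j$
imaginary for imaginary $\La$. Thus $\Re\nu_j=[\sigma_j+o(1)]\Re\La$, and
growing modes can accumulate at $\La=0$ only if $\sigma_j=1/\Gamma$. Here
$0<1/\Gamma<1$, whereas $\sigma_1<0$ and $\sigma_3>1$. This leaves only
$\Gamma\sigma_2=1$, in which case one modulation speed is infinite in the
laboratory frame.

For $\omega\le1$, Eq.~(\ref{sin}) gives $\kappa\le2/(3\beta^2)$. Now
\[
P(\tfrac12)=-\tfrac14(1+\kappa)
+\tfrac32\kappa(\beta-1)\,[\kappa(5\beta^2-1)-\beta(\beta+1)].
\]
The bracket is less than $\frac43-3(\beta-1)$, and $\frac32\kappa\le1$. The
last term is therefore at most $\frac4{27}<\frac14$. So $P(\frac12)<0$ and
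$\sigma_2<0$, which proves Theorem 3.

\medskip
In conclusion, the RMD model has no stable non-constant periodic travelling
wave. In particular, all the sinusoidal waves of \cite{RRP} are stable to
long modulations and unstable to short waves. When the Hill equation lies
inside a band, the short-wave growth rates fall off faster than any power, so
the instability could easily be missed in a simulation. The proof gives no
lower bound on these rates, and it says nothing about a damped medium. It
would be of interest to find their asymptotic size, and to extend the
argument to the bidirectional Maxwell-Duffing equations, which have two fast
solutions.

\end{document}
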